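\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\T{\mathbb T}\def\D{\mathbb D}\def\A{\mathcal A}\def\I{\mathcal I}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sys}{Sys}

\begin{document}

\title{On the growth of the Gutt--Hutchings capacities of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gutt--Hutchings capacities of a strictly convex body in $\C^n$, $n\ge2$, satisfy $\limsup c_k/k<c_1$. This settles a conjecture of Cant. The proof gives a sharp comparison of every $c_k$ with the capacities of an ellipsoid. As applications we obtain embedding obstructions and answer two questions of Matijevi\'c on systoles.
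\end{abstract}
\subjclass[2020]{Primary 53D05. Secondary 53D35, 37J46, 30J10}
\keywords{Gutt--Hutchings capacities, Clarke duality, Blaschke products.}
\maketitle

\section{Introduction and Main Result}

Gromov's non-squeezing theorem \cite{G85} showed that a domain in $\C^n$ has a symplectic size which its volume does not determine. One number is rarely enough to describe this size, and sequences of capacities $c_1\le c_2\le\dots$ were introduced by Ekeland and Hofer \cite{EH90} and by Gutt and Hutchings \cite{GH18}. In this paper $c_k$ denotes the $k$-th Gutt--Hutchings capacity. On convex bodies it equals a min-max value that Ekeland and Hofer had studied earlier \cite{EH87,M24}, and $c_1$ is the least action of a closed characteristic on the boundary.

Two examples show how the sequence can grow. The capacities of the ellipsoid
$$E(a_1,\dots,a_n):=\Big\{z\in\C^n\ \Big|\ \sum_{i=1}^n\frac{\pi|z_i|^2}{a_i}\le1\Big\}$$
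are the positive multiples of the $a_i$, listed in increasing order with repetitions. Hence
\begin{equation}\label{ell}
\lim_{k\to\infty}\frac{c_k(E(a_1,\dots,a_n))}k=\Big(\frac1{a_1}+\dots+\frac1{a_n}\Big)^{-1},
\end{equation}
which is less than $c_1$ when $n\ge2$. A polydisc, on the other hand, has $c_k=kc_1$ for all $k$. The growth rate is of interest because it controls areas of discs on Lagrangian submanifolds and lengths of Reeb chords \cite{KZ24,FL26,C26}.

Cant \cite[\S1.2]{C26} conjectured that every uniformly convex domain $\Omega\subset\C^n$, $n\ge2$, behaves like the ellipsoid, in the sense that
$$\liminf_{k\to\infty}\frac{c_k(\Omega)}k<c_1(\Omega).$$
Here uniformly convex means that the boundary is smooth and positively curved. We prove a stronger statement (see Theorems \ref{sharp} and \ref{faces}). Let $r$ be the gauge function of $\Omega$, that is, the positively $2$-homogeneous function with $\Omega=\{r\le1\}$.

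\begin{maintheorem}
Let $\Omega\subset\C^n$, $n\ge2$, be a convex body with $0$ in its interior.
\begin{enumerate}
\item If $\partial\Omega$ contains no segment, then $\displaystyle\limsup_{k\to\infty}c_k(\Omega)/k<c_1(\Omega)$.
\item If $0<b_1\le\dots\le b_n$ and $r(z)-\sum_i\pi|z_i|^2/b_i$ is convex, then
$$c_k(\Omega)\le c_k\big(E(c_1(\Omega),b_2,\dots,b_n)\big)\quad\text{for every }k\ge1.$$
\end{enumerate}
\end{maintheorem}

No smoothness is assumed. Both parts apply to uniformly convex domains, and each of them implies the conjecture. Part (2) is an equality for $\Omega=E(b_1,\dots,b_n)$. In part (1) we can also allow flat faces, up to a size that is optimal.

Cant proved his conjecture for $n=2$, and for domains invariant under the diagonal circle action. In both cases he embeds $\Omega$ into a long ellipsoid whose first parameter is $c_1(\Omega)$. For $n=2$ the embedding comes from global surfaces of section \cite{E24,AEK24}, a tool specific to dimension four, and the length of the ellipsoid is not estimated. Our proof uses no embedding. To our knowledge, the explicit bound (2) and the absence of a curvature assumption in (1) are new for $n=2$ as well. We do not decide whether $c_k/k$ always converges.

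The method comes from the computation by Baracco, Fassina and Pinton of the first three Ekeland--Hofer capacities of the real bidisc \cite{BFP20}. They bound the $k$-th capacity by exhibiting an invariant set of loops of index $k$ on which a functional modeled on the gauge function has a sign. The sign is checked through Fourier coefficients. For the second capacity their set is not a linear subspace, but is curved so as to fit the domain.

We construct such curved test sets for all $k$ and all convex bodies. They are obtained by composing the velocity of a shortest closed characteristic with finite Blaschke products. To estimate the action of the resulting loops, we show that the harmonic extension of this characteristic is a symplectic disc. If the Blaschke products vanish to order $l+1$ at the origin, then the test set loses $l$ complex dimensions, but it no longer uses the first $l$ Fourier modes. Strict convexity lets us fill these modes with $nl$ new dimensions. The gain of $(n-1)l$ proves the theorem.

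Section \ref{back} fixes the notation and states the results that we quote. Section \ref{harm} studies the harmonic extension. The Main Theorem is proved in Section \ref{caps}, and Section \ref{apps} contains the applications.

\section{Background}\label{back}

\subsection{Basic definitions and notations}

We write $\langle z,w\rangle=\operatorname{Re}\sum z_j\bar w_j$, we let $J$ be multiplication by $i$, and we put $\omega(z,w)=\langle Jz,w\rangle$. We identify $\T=\R/\Z$ with the boundary of the unit disc $\D$ through $t\mapsto e^{2\pi it}$. A dot always denotes the derivative in $t$, and $dA$ is Lebesgue measure on $\D$.

A loop $x\in H^1(\T,\C^n)$ with Fourier coefficients $\hat x(k)$ has {\em action}
\begin{equation}\label{action}
\A(x):=\frac12\int_0^1\omega(x,\dot x)\,dt=\frac12\iint_{0<s<t<1}\omega(\dot x(s),\dot x(t))\,ds\,dt=\pi\sum_{k\in\Z}k|\hat x(k)|^2 .
\end{equation}
Its harmonic extension to $\D$ is $\hat x(0)+P_x+\overline{Q_x}$, where
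$$P_x(w)=\sum_{k>0}\hat x(k)w^k,\qquad Q_x(w)=\sum_{k>0}\overline{\hat x(-k)}\,w^k.$$
The pullback of $\omega$ by this extension is $j_x\,dA$, with $j_x:=|P_x'|^2-|Q_x'|^2$. We have
\begin{equation}\label{jac}
\A(x)=\int_\D j_x\,dA,\qquad -J\dot x=2\pi\big(wP_x'-\overline{wQ_x'}\big)\ \text{ a.e. on }\partial\D .
\end{equation}

Throughout, $\Omega\subset\C^n$ is a compact convex set with $0$ in its interior, $r$ is its gauge function, and $r^*(\xi):=\sup_z(\langle\xi,z\rangle-r(z))$. The function $r^*$ is continuous and positively $2$-homogeneous. If $p\in\partial\Omega$ and $\nu$ belongs to the subdifferential $\partial r(p)$, then homogeneity gives
\begin{equation}\label{sub}
\langle\nu,p\rangle=2,\qquad r^*(\nu)=1,\qquad \langle\nu,z\rangle\le2\sqrt{r(z)}\quad\text{for all }z.
\end{equation}

\subsection{Systoles}

A {\em closed characteristic} of action $a>0$ is a Lipschitz loop $\gamma\colon\T\to\partial\Omega$ such that
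$$\dot\gamma(t)=aJ\nu(t),\qquad\nu(t)\in\partial r(\gamma(t))\quad\text{for a.e. }t.$$
From now on $a$ is the least such action. A closed characteristic of action $a$ is called a {\em systole}. Define
$$\I(x):=\int_0^1r^*(-J\dot x)\,dt .$$
Clarke's duality principle (see \cite{Cl81,AO14}) states that systoles exist and that
\begin{equation}\label{clarke}
a\,\A(x)\le\I(x)\quad\text{for all }x\in H^1(\T,\C^n).
\end{equation}
By \eqref{sub} a systole has $\A(\gamma)=a$ and $\I(\gamma)=a^2$, so it gives equality in \eqref{clarke}.

\subsection{The capacities}

Let $X$ be an $S^1$-space, and let $e\in H^2_{S^1}(X;\Q)$ be the pullback of the generator of $H^2(BS^1;\Q)$. The Fadell--Rabinowitz index \cite{FR78} of $X$ is $\ind X:=\sup\{k\mid e^{k-1}\ne0\}$. If there is an equivariant continuous map $X\to X'$, then $\ind X\le\ind X'$. The unit sphere of a unitary representation of complex dimension $k$ with nonzero weights has index $k$.

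Let $\mathcal H$ be the space of loops in $H^1(\T,\C^n)$ with zero mean, on which $S^1$ acts by time shifts. We use the following theorem of Matijevi\'c.

\begin{theorem}[{\cite[Theorem A]{M24}}]\label{mat}
For every convex body $\Omega$ with $0$ in its interior,
$$c_k(\Omega)=\inf\big\{c>0\ \big|\ \ind\{x\in\mathcal H\mid\A(x)=1,\ \I(x)<c\}\ge k\big\}.$$
In particular, $c_1(\Omega)=a$.
\end{theorem}

\subsection{Blaschke products}

A Blaschke product of degree $d\ge0$ is a unimodular constant times a product of $d$ automorphisms of $\D$. If $B$ is a Blaschke product with $B(0)=0$, then $\int_0^1B^k\,dt=0$ for all $k\ne0$. Hence $B\colon\T\to\T$ preserves Lebesgue measure, and $F\mapsto F\circ B$ is an isometry of $L^2(\T)$ and of the Hardy space $H^2$.

We also need the theorem of Carath\'eodory and Fej\'er \cite{CF11} (see also \cite{Ga07}).

\begin{theorem}\label{cf}
Let $v\in\C^d\setminus\{0\}$. Among the bounded holomorphic functions on $\D$ whose first $d$ Taylor coefficients are the entries of $v$, exactly one has least supremum norm. It is a positive multiple of a Blaschke product of degree at most $d-1$.
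\end{theorem}

\section{The harmonic extension of a systole}\label{harm}

Let $\gamma$ be a systole. The symplectic area of the triangle with vertices $\gamma(t_1)$, $\gamma(t_2)$, $\gamma(t_3)$ is
\begin{align*}
\tau(t_1,t_2,t_3)&:=\tfrac12\,\omega\big(\gamma(t_2)-\gamma(t_1),\gamma(t_3)-\gamma(t_2)\big)\\
&\phantom{:}=\tfrac12\big[\omega(\gamma(t_1),\gamma(t_2))+\omega(\gamma(t_2),\gamma(t_3))+\omega(\gamma(t_3),\gamma(t_1))\big].
\end{align*}
The next lemma is proved by rearranging arcs, a device used by Haim-Kislev \cite{HK19} in her formula for the capacity of a polytope.

\begin{lemma}\label{tri}
If $t_1<t_2<t_3<t_1+1$, then $\tau(t_1,t_2,t_3)\ge0$. Moreover, $\tau$ is not identically zero.
\end{lemma}

\begin{proof}
After a time shift we may assume $t_1=0$. Let $x$ be a loop whose velocity is that of $\gamma$ with the pieces on $[t_1,t_2]$ and $[t_2,t_3]$ interchanged. Then $\I(x)=\I(\gamma)=a^2$. In the double integral in \eqref{action}, only the pairs of times with one time in each piece change their order. Hence $\A(x)=a-2\tau(t_1,t_2,t_3)$, and \eqref{clarke} gives $\tau(t_1,t_2,t_3)\ge0$.

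If $\tau\equiv0$, then $\gamma-\gamma(0)$ takes values in an isotropic subspace. This would give $\A(\gamma)=0$.
\end{proof}

For convex plane curves the following statement is contained in the Rad\'o--Kneser--Choquet theorem (see \cite[Chapter 3]{D04}). Lemma \ref{tri} takes the place of planar convexity.

\begin{proposition}\label{pos}
For every systole $\gamma$ we have $j_\gamma>0$ on $\D$.
\end{proposition}

\begin{proof}
Put
$$\Delta(t_1,t_2,t_3):=\sin2\pi(t_2-t_1)+\sin2\pi(t_3-t_2)+\sin2\pi(t_1-t_3).$$
This is twice the oriented area of the triangle with vertices $e^{2\pi it_j}$, so it is positive on cyclically ordered triples of distinct points. Both $\tau$ and $\Delta$ are continuous and alternating. By Lemma \ref{tri}, the product $\tau\Delta$ is nonnegative on $\T^3$ and positive somewhere.

Expand $\tau\Delta$ into nine terms. The six terms that involve all three variables have integral zero, since one variable occurs only inside a sine. The other three have equal integrals. Therefore
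\begin{align*}
0<\int_{\T^3}\tau\Delta&=\frac32\int_{\T^2}\omega(\gamma(s),\gamma(t))\sin2\pi(t-s)\,ds\,dt\\
&=\frac34\big(|\hat\gamma(1)|^2-|\hat\gamma(-1)|^2\big)=\frac34\,j_\gamma(0).
\end{align*}

This argument used only the conclusion of Lemma \ref{tri}. That conclusion also holds for $\gamma\circ M$, where $M$ is any automorphism of $\D$, because $M$ preserves the cyclic order on $\T$. Harmonic extension commutes with composition with $M$. Thus $0<j_{\gamma\circ M}(0)=|M'(0)|^2j_\gamma(M(0))$, and $M(0)$ is an arbitrary point of $\D$.
\end{proof}

Let $B$ be a Blaschke product with $B(0)=0$. The function $\dot\gamma\circ B$ has zero mean, so there is a unique $x_B\in\mathcal H$ with
$$\dot x_B=\dot\gamma\circ B .$$
If $B(z)=z^m$, then $x_B$ is an $m$-fold cover of a translate of $\gamma/m$, and its action is $a/m$. We show that no Blaschke product of degree at most $m$ gives a smaller action.

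\begin{proposition}\label{comp}
If $B(0)=0$ and $B$ has degree $d$, then $\A(x_B)\ge a/d$.
\end{proposition}

\begin{proof}
Write $x=x_B$. Compose the second formula in \eqref{jac} for $\gamma$ with $B$, and separate positive and negative frequencies. This gives
$$zP_x'(z)=B(z)P_\gamma'(B(z)),\qquad zQ_x'(z)=B(z)Q_\gamma'(B(z)).$$
Hence $j_x(z)=|B(z)/z|^2j_\gamma(B(z))$. Away from finitely many points, $B\colon\D\to\D$ is a covering with $d$ sheets. A change of variables yields
\begin{equation}\label{cov}
\A(x)=\int_\D j_\gamma(w)\sum_{B(z)=w}\Big|\frac w{zB'(z)}\Big|^2dA(w).
\end{equation}

Let $w\in\D\setminus\{0\}$ be a regular value of $B$. On $\partial\D$ we have $w/(B-w)=\sum_{k\ge1}w^k\overline B^{\,k}$, which has zero mean. So the residues in $\D$ of $w/\big(z(B(z)-w)\big)$ add up to zero. The residue at $0$ is $-1$, and therefore
$$\sum_{B(z)=w}\frac w{zB'(z)}=1 .$$
By the Cauchy--Schwarz inequality, the sum in \eqref{cov} is at least $1/d$. Since $j_\gamma>0$ by Proposition \ref{pos}, we conclude that $\A(x)\ge\frac1d\int_\D j_\gamma\,dA=a/d$.
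\end{proof}

\section{The higher capacities of a convex body}\label{caps}

We start with the form of the test set principle that we need.

\begin{proposition}\label{test}
Let $V$ be a unitary representation of $S^1$ of complex dimension $k\ge1$ with nonzero weights. Let $\Phi\colon V\to\mathcal H$ be continuous and equivariant. If $\A(\Phi(v))>0$ and $\I(\Phi(v))\le c\,\A(\Phi(v))$ for all $v\ne0$, then $c_k(\Omega)\le c$.
\end{proposition}

\begin{proof}
The map $v\mapsto\Phi(v)/\sqrt{\A(\Phi(v))}$ sends the unit sphere of $V$ equivariantly into $\{\A=1,\ \I<c'\}$ for every $c'>c$. This set therefore has index at least $k$, and Theorem \ref{mat} applies.
\end{proof}

\begin{remark}
This is the dual form of \cite[Proposition 4.1]{BFP20}, where one asks that $\Psi_c(f):=\A(f)-c\int_0^1r(f)\,dt$ be nonpositive on the test set. Indeed, let $f=x+g$, where $x=\Phi(v)$ and $g$ has no positive frequencies. Then $\A(f)=\A(g)-\A(x)+\int_0^1\langle f,-J\dot x\rangle\,dt$, and Fenchel's inequality gives
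$$\Psi_c(f)\le\A(g)-\A(x)+\I(x)/c\le0 .$$
\end{remark}

The next lemma provides the curved part of the test set. Fix a systole $\gamma$ and integers $0\le l<m$, and let $S^1$ act on $\C^{m-l}$ with weights $l+1,\dots,m$. For $v\ne0$, let $\phi_v$ be the extremal function of Theorem \ref{cf} with $d=m-l$, and write
$$z^{l+1}\phi_v(z)=s(v)B_v(z),\qquad s(v):=\|\phi_v\|_\infty .$$
Then $B_v$ is a Blaschke product of degree at most $m$ that vanishes to order at least $l+1$ at $0$. We set
$$x_v:=s(v)\,x_{B_v}\quad\text{for }v\ne0,\qquad x_0:=0,\qquad s(0):=0 .$$

\begin{lemma}\label{family}
The map $v\mapsto x_v$ from $\C^{m-l}$ to $\mathcal H$ is continuous and equivariant, and $\A(x_v)\ge s(v)^2a/m$. Moreover, if $v\ne0$ and $F\in L^2(\T,\C^n)$, then the Fourier coefficients of $F\circ B_v$ of order $0<|k|\le l$ vanish.
\end{lemma}

\begin{proof}
Replacing $z$ by $e^{2\pi i\theta}z$ multiplies the coefficient of $z^k$ by $e^{2\pi ik\theta}$ and preserves the supremum norm. Equivariance thus follows from the uniqueness in Theorem \ref{cf}. The bound on the action is Proposition \ref{comp}. For the last assertion, note that $F\circ B_v=\sum_k\hat F(k)B_v^k$ in $L^2$. For $k>0$ the function $B_v^k$ has only frequencies greater than $l$, and $B_v^{-k}$ is its conjugate.

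It remains to prove continuity. The function $s$ is a quotient norm on $\C^{m-l}$, so it is continuous. Since $\|\dot x_v\|_{L^2}=s(v)\|\dot\gamma\|_{L^2}$, the map is continuous at $0$.

Now let $v_j\to v\ne0$. The functions $\phi_{v_j}$ form a normal family. Any limit of a subsequence has initial coefficients $v$ and norm at most $s(v)$, so it equals $\phi_v$. Hence $B_{v_j}\to B_v$ locally uniformly in $\D$, and therefore weakly in $L^2(\T)$. All these functions have norm one, so the convergence is strong. As they are unimodular, we get $F\circ B_{v_j}\to F\circ B_v$ in $L^2$ for every trigonometric polynomial $F$. The composition operators are isometries, so the same holds for every $F\in L^2$, and in particular for $F=\dot\gamma$.
\end{proof}

We can now prove the comparison from which both parts of the Main Theorem follow.

\begin{theorem}\label{general}
Let $\gamma$ be a systole, with $\dot\gamma=aJ\nu$. Let $q(z)=\sum_i\pi|z_i|^2/b_i$ with $0<b_1\le\dots\le b_n$, and let $\beta\ge0$. Assume that for a.e. $t$ and all $z\in\C^n$
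\begin{equation}\label{hyp}
r(z)\ge1+\langle\nu(t),z-\gamma(t)\rangle+q(z-\gamma(t))-\beta .
\end{equation}
Then $c_k(\Omega)\le c_k\big(E((1+\beta)a,b_2,\dots,b_n)\big)$ for every $k\ge1$.
\end{theorem}

\begin{proof}
We first dualize \eqref{hyp}. Writing $z=\gamma(t)+z'$ and using \eqref{sub}, we find
$$r^*(\nu(t)+\xi)\le1+\beta+\langle\xi,\gamma(t)\rangle+\sup_{z'}\big(\langle\xi,z'\rangle-q(z')\big).$$
The last term equals $q^*(\xi)=\sum_ib_i|\xi_i|^2/(4\pi)$. By homogeneity, for a.e. $t$ and all $\xi$,
\begin{equation}\label{dual}
r^*(\sigma\nu(t)+\xi)\le(1+\beta)\sigma^2+\sigma\langle\xi,\gamma(t)\rangle+q^*(\xi)
\end{equation}
for every $\sigma>0$. By continuity this also holds for $\sigma=0$.

Let $c:=c_k\big(E((1+\beta)a,b_2,\dots,b_n)\big)$, and put
$$m:=\Big\lfloor\frac c{(1+\beta)a}\Big\rfloor,\qquad l_i:=\Big\lfloor\frac c{b_i}\Big\rfloor,\qquad l:=l_1=\max_il_i .$$
The description of the capacities of an ellipsoid shows that
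\begin{equation}\label{count}
k\le m+l_2+\dots+l_n .
\end{equation}
Let $Y\subset\mathcal H$ be the space of loops whose $i$-th component has only the frequencies $1,\dots,l_i$. Its complex dimension is $l_1+\dots+l_n$. Every $y\in Y$ with $y\ne0$ satisfies $\A(y)>0$ and
\begin{equation}\label{low}
\int_0^1q^*(-J\dot y)\,dt=\sum_{i=1}^n\sum_{h=1}^{l_i}(hb_i)\,\pi h\,|\hat y_i(h)|^2\le c\,\A(y).
\end{equation}
By \eqref{dual} with $\sigma=0$, it follows that $\I\le c\A$ on $Y$. If $l\ge m$, then $\dim Y\ge k$ by \eqref{count}, and Proposition \ref{test} finishes the proof.

Assume now that $l<m$. Define
$$\Phi\colon\C^{m-l}\oplus Y\to\mathcal H,\qquad\Phi(v,y):=x_v+y .$$
By Lemma \ref{family} this map is continuous and equivariant. We have just checked the inequalities of Proposition \ref{test} for $v=0$, so let $v\ne0$ and write $s=s(v)$, $B=B_v$.

The loops $x_v$ and $y$ have no frequency in common. Hence
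\begin{equation}\label{Aest}
\A(x_v+y)=\A(x_v)+\A(y)\ge\frac{s^2a}m+\A(y)>0 .
\end{equation}
Next, $-J(\dot x_v+\dot y)=sa\,\nu\circ B-J\dot y$. Since $B$ preserves Lebesgue measure, we may apply \eqref{dual} at the point $B(t)$ for a.e. $t$, with $\sigma=sa$ and $\xi=-J\dot y(t)$. Integrating gives
$$\I(x_v+y)\le(1+\beta)s^2a^2+sa\int_0^1\langle-J\dot y,\gamma\circ B\rangle\,dt+\int_0^1q^*(-J\dot y)\,dt .$$
The middle integral is zero, because $\dot y$ has only the frequencies $1,\dots,l$, and these are absent from $\gamma\circ B$ by Lemma \ref{family}. Using $(1+\beta)am\le c$, \eqref{low} and \eqref{Aest}, we obtain
$$\I(x_v+y)\le c\,\frac{s^2a}m+c\,\A(y)\le c\,\A(x_v+y).$$

The domain of $\Phi$ has complex dimension
$$(m-l_1)+l_1+\dots+l_n=m+l_2+\dots+l_n\ge k .$$
Proposition \ref{test} now gives $c_k(\Omega)\le c$.
\end{proof}

\begin{theorem}\label{sharp}
Let $0<b_1\le\dots\le b_n$, and assume that $r(z)-\sum_i\pi|z_i|^2/b_i$ is convex. Then $c_k(\Omega)\le c_k(E(c_1(\Omega),b_2,\dots,b_n))$ for all $k$. In particular,
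\begin{equation}\label{rate}
\limsup_{k\to\infty}\frac{c_k(\Omega)}k\le\Big(\frac1{c_1(\Omega)}+\frac1{b_2}+\dots+\frac1{b_n}\Big)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $q$ be as in Theorem \ref{general}. If $\nu\in\partial r(p)$, then $\nu-\nabla q(p)$ is a subgradient at $p$ of the convex function $r-q$. This says that
$$r(z)\ge r(p)+\langle\nu,z-p\rangle+q(z-p)\quad\text{for all }z.$$
So every systole satisfies \eqref{hyp} with $\beta=0$. The result follows from Theorem \ref{general} and \eqref{ell}.
\end{proof}

\begin{remark}
If $\Omega$ is uniformly convex, then the Hessian of $r$ is positive definite and $0$-homogeneous on $\C^n\setminus\{0\}$. Let $2\kappa>0$ be its least eigenvalue on $\partial\Omega$. Then $r-\kappa|z|^2$ is convex, and \eqref{rate} gives Cant's conjecture in the explicit form
$$\limsup_{k\to\infty}\frac{c_k(\Omega)}k\le\frac{c_1(\Omega)}{1+(n-1)\kappa\,c_1(\Omega)/\pi}.$$
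\end{remark}

Part (1) of the Main Theorem is the case $\rho=0$ of the next result.

\begin{theorem}\label{faces}
Let $n\ge2$, let $\gamma$ be a systole of $\Omega$, and let $\rho\ge0$ satisfy $\pi\rho^2<(n-1)c_1(\Omega)$. Assume that for each point $p$ of $\gamma$, every supporting hyperplane of $\Omega$ at $p$ meets $\Omega$ only within distance $\rho$ of $p$. Then
$$\limsup_{k\to\infty}\frac{c_k(\Omega)}k<c_1(\Omega).$$
\end{theorem}

\begin{proof}
Choose $\rho'>\rho$ with $\pi\rho'^2<(n-1)a$. The set $N$ of pairs $(p,\nu)$ with $p\in\gamma(\T)$ and $\nu\in\partial r(p)$ is compact. For $(p,\nu)\in N$ and $z\in\C^n$ put
$$G(p,\nu,z):=r(z)-1-\langle\nu,z-p\rangle=r(z)+1-\langle\nu,z\rangle .$$
By \eqref{sub} we have $G\ge(\sqrt{r(z)}-1)^2$. If $G=0$, then $r(z)=1$ and $\langle\nu,z\rangle=2$. In that case $z$ is a point of $\Omega$ on a supporting hyperplane at $p$, so $|z-p|\le\rho$.

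Thus $G/|z-p|^2$ is continuous and positive where $|z-p|\ge\rho'$. It is also bounded away from zero for large $z$, uniformly on $N$. By compactness it has a lower bound $\kappa>0$ on $\{|z-p|\ge\rho'\}$. Since $G\ge0$ everywhere, we get
$$G(p,\nu,z)\ge\kappa|z-p|^2-\kappa\rho'^2\quad\text{for all }(p,\nu)\in N,\ z\in\C^n .$$
This is \eqref{hyp} with $b_1=\dots=b_n=\pi/\kappa$ and $\beta=\kappa\rho'^2$. By Theorem \ref{general} and \eqref{ell}, the reciprocal of $\limsup c_k(\Omega)/k$ is at least
$$\frac1{(1+\beta)a}+\frac{(n-1)\kappa}\pi\ge\frac1a+\kappa\Big(\frac{n-1}\pi-\frac{\rho'^2}a\Big)>\frac1a .\qedhere$$
\end{proof}

\begin{remark}
The constant $n-1$ cannot be increased. Consider
$$\Omega=\{\pi|z_1|^2\le a\}\times\{\pi(|z_2|^2+\dots+|z_n|^2)\le(n-1)a\}.$$
The formula for convex toric domains \cite[Theorem 1.6]{GH18} gives
$$c_k(\Omega)=\min_{0\le j\le k}\Big((k-j)a+(n-1)a\Big\lceil\frac j{n-1}\Big\rceil\Big)=ka .$$
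The systole in the $z_1$-plane satisfies the assumption on supporting hyperplanes with $\pi\rho^2=(n-1)a$.
\end{remark}

\section{Applications}\label{apps}

We begin with an obstruction to symplectic embeddings. We call $\Omega$ strictly convex if $\partial\Omega$ contains no segment.

\begin{corollary}
Let $\Omega\subset\C^n$, $n\ge2$, be strictly convex. There is $\delta>0$ such that the polydisc $\{\pi|z_i|^2<\lambda,\ i=1,\dots,n\}$ does not embed symplectically into $\Omega$ for any $\lambda>c_1(\Omega)-\delta$. Moreover, the interior of $\Omega$ is not symplectomorphic to any polydisc.
\end{corollary}

\begin{proof}
The capacities are monotone under symplectic embeddings between interiors of convex bodies, by \cite[Theorem 1.1]{GH18} and rescaling. The polydisc in the statement has $c_k=k\lambda$. An embedding therefore forces $\lambda\le\limsup c_k(\Omega)/k$, and we take $\delta=c_1(\Omega)-\limsup c_k(\Omega)/k$. This is positive by the Main Theorem. The second claim holds because every polydisc has $c_k=kc_1$.
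\end{proof}

Cant proved that a closed aspherical Legendrian submanifold in the boundary of a Liouville domain has a Reeb chord of length at most $\liminf c_k/k$, when this is finite \cite[Lemma 3 and Theorem 4]{C26}. Together with \eqref{rate}, this gives an explicit bound that does not depend on the Legendrian.

\begin{corollary}
Let $n\ge2$, let $\Omega$ be as in Theorem \ref{sharp}, and assume that $\partial\Omega$ is smooth. Then every closed aspherical Legendrian submanifold of $\partial\Omega$ has a Reeb chord of length at most $\big(c_1(\Omega)^{-1}+b_2^{-1}+\dots+b_n^{-1}\big)^{-1}$.
\end{corollary}

Our last application uses only Proposition \ref{pos}. Let $\Sys(\Omega)$ be the $S^1$-space of all systoles, with the uniform topology. Matijevi\'c \cite[Theorem 1.2]{M25} proved that
\begin{equation}\label{sysind}
\ind\Sys(\Omega)=\max\{k\mid c_k(\Omega)=c_1(\Omega)\}.
\end{equation}
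He works over $\Z_2$ and notes that the statement holds over any field. He bounded this index by $4n^3$ in general, and by $n$ when $\partial\Omega$ is of class $C^{1,1}$ or $\Omega$ is $S^1$-invariant. He asked whether the bound $n$ always holds \cite[Question 1]{M25}. He also asked whether index at least $n$ forces a systole through every boundary point \cite[Question 2, first part]{M25}. Both answers are affirmative.

\begin{corollary}
For every convex body $\Omega\subset\C^n$ and every coefficient field, $\ind\Sys(\Omega)\le n$. If equality holds, then every point of $\partial\Omega$ lies on a systole. In particular, by \eqref{sysind}, we always have $c_{n+1}(\Omega)>c_1(\Omega)$.
\end{corollary}

\begin{proof}
Proposition \ref{pos} at $w=0$ says that $|\hat\gamma(1)|>|\hat\gamma(-1)|$ for every systole. So $f(\gamma):=\hat\gamma(1)/|\hat\gamma(1)|$ is a continuous equivariant map $\Sys(\Omega)\to S^{2n-1}$, where the sphere carries the Hopf action. This sphere has index $n$ over any field, which proves the first claim.

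We next show that $f$ is homotopic to the evaluation $\gamma\mapsto\gamma(0)$, as a map into $\C^n\setminus\{0\}$. For $0\le\varrho<1$ put
$$g_\varrho(\gamma):=P_\gamma'(\varrho)-\overline{Q_\gamma'(\varrho)} .$$
This is continuous in $(\varrho,\gamma)$, and it never vanishes by Proposition \ref{pos}. The map $g_0(\gamma)=\hat\gamma(1)-\hat\gamma(-1)$ is joined to $\hat\gamma(1)$ by a linear homotopy that avoids $0$.

By \eqref{jac}, the vector $2\pi\varrho\,g_\varrho(\gamma)$ is the Poisson integral of $a\nu$ at the point $\varrho$. If $C$ bounds the subgradients of $r$ on $\partial\Omega$, then \eqref{sub} gives
$$\langle\nu(t),\gamma(0)\rangle\ge2-aC^2|t|\quad\text{for a.e. }t\in[-\tfrac12,\tfrac12].$$
Hence, for $\varrho$ close to $1$, we have $\langle g_\varrho(\gamma),\gamma(0)\rangle>0$ for all systoles $\gamma$. A second linear homotopy then joins $g_\varrho$ to the evaluation.

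Suppose that some point of $\partial\Omega$ lies on no systole. Then the evaluation takes values in a punctured sphere, so $f$ is null-homotopic. The Gysin map $H^{2n-1}(X)\to H^{2n-2}_{S^1}(X)$ is natural in the $S^1$-space $X$. For $X=S^{2n-1}$ it sends a generator to $e^{n-1}$. As $f^*$ vanishes on $H^{2n-1}(S^{2n-1})$, we get $e^{n-1}=0$ on $\Sys(\Omega)$. Thus $\ind\Sys(\Omega)<n$.
\end{proof}

\end{document}
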